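\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\st}{{*}}

\title{A short proof that $P(n,n-2)$ has a Hamiltonian path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The permutation digraph $P(n,k)$ records the overlaps between the
$k$-permutations of $[n]$. Guo, Duan and Xue recently settled a question of
Isaak by proving that $P(n,n-2)$ has a directed Hamiltonian path for all
$n\geq4$. We give a short, self-contained proof. It is a direct induction on
$n$ for Eulerian tours of $P(n,n-3)$, with one step for both even and odd $n$,
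and it needs neither Cayley digraphs nor hypertrees.
\bigskip

\noindent{\bf Key words:} $k$-permutation; Hamiltonian path; Eulerian tour;
Universal cycle
\end{abstract}

\section{Introduction}

Let $1\leq k<n$. A $k$-permutation is a sequence of $k$ distinct symbols from
$[n]=\{1,\ldots,n\}$. These sequences are the vertices of the permutation
digraph $P(n,k)$, and each $(k+1)$-permutation $a_1\cdots a_{k+1}$ is an arc
from $a_1\cdots a_k$ to $a_2\cdots a_{k+1}$.

A universal cycle for $k$-permutations, in the sense of Chung, Diaconis and
Graham \cite{Chung1992}, is a cyclic string in which every $k$-permutation
occurs as a window exactly once. Their existence was established by Jackson
\cite{Jackson1993}. A Hamiltonian cycle of $P(n,k)$ is a universal cycle with
one more property: the symbol entering the window always differs from the
symbol leaving it.

Answering a question of Starling, Klerlein, Kier and Carr
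\cite{Starling2003}, Isaak \cite{Isaak2006} found such cycles for $k\leq n-3$
by means of restricted Eulerian tours of $P(n,k-1)$. He deduced from Rankin's
theorem that there are none for $k=n-2$ and $n\geq4$, and asked whether a
Hamiltonian path exists in that case. Guo, Duan and Xue \cite{Guo2026} showed
that it does.

\begin{theorem}[Guo, Duan and Xue]\label{thm:main}
If $n\geq4$, then $P(n,n-2)$ has a directed Hamiltonian path.
\end{theorem}

The proof in \cite{Guo2026} passes to a Cayley digraph of $A_n$ and joins
cycles along a two-component spanning hyperforest of a coset hypergraph. That
hyperforest comes from a hypertree theorem for $2$-trees, which is applied
through different embeddings for odd and even $n$.

We avoid this construction by asking for less. A universal cycle for
$(n-2)$-permutations determines a permutation of three symbols at each vertex
of $P(n,n-3)$, and its forbidden steps are the fixed points of these
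permutations. An identity permutation gives three forbidden steps, but all
three can be removed by exchanging two segments of the cycle. So only the
\emph{signs} of the local permutations matter, and it is enough to have exactly
one odd sign. This weaker property passes from $n$ to $n+1$ by an explicit
substitution.

Several ingredients have earlier sources. The Eulerian viewpoint and the
completion of an $(n-2)$-permutation to an even permutation are Isaak's
\cite{Isaak2006}. Exchanging segments is a standard operation on Eulerian tours
with forbidden transitions; see, for example, \cite{Fleischner1990}.
Lemma~\ref{lem:lift} is modelled on the recursion of Ruskey and Williams
\cite{Ruskey2010} for $(n-1)$-permutations, in which the new symbol travels once
through the window for each step of the old cycle. Cutting a cycle at its only
forbidden step, and attaching leftover cycles two at a time, both occur in
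\cite{Guo2026}. No result of these papers is assumed.

Section~2 defines the local permutations. Section~3 shows that a tour with one
odd vertex yields a Hamiltonian path, and Section~4 constructs such tours.

\section{Preliminaries}

A \emph{word} is a sequence of distinct symbols. For $n\geq4$ put
$D_n=P(n,n-3)$. Its vertices are the words of length $n-3$ over $[n]$, and its
arcs are the words of length $n-2$. For a vertex $w$, let $M(w)$ be the set of
the three symbols missing from $w$. The arcs entering $w$ are the words $xw$,
and the arcs leaving $w$ are the words $wy$, where $x,y\in M(w)$.

A \emph{tour} of $D_n$ is a closed directed trail that uses every arc. It is
thus a cyclic ordering of the vertices of $P(n,n-2)$. We call two consecutive
arcs $xw\to wy$ of a trail a \emph{step at $w$}. Such a step is an arc of
$P(n,n-2)$ if and only if $x\neq y$.

\begin{definition}
Suppose that a closed trail uses all the arcs at a vertex $w$. Its three steps
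at $w$ have the form
\[
 xw\longrightarrow w\,\theta_w(x)\qquad(x\in M(w))
\]
for a permutation $\theta_w$ of $M(w)$, the \emph{local permutation} at $w$.
The vertex $w$ is \emph{odd} or \emph{even} according to the sign of
$\theta_w$.
\end{definition}

A permutation of three symbols is the identity, a transposition or a $3$-cycle,
and has three, one or no fixed points, respectively. In particular, it is even
if it has no fixed point.

\begin{lemma}\label{lem:completion}
Fix two positions in $[n]$. Deleting the entries in these positions is a
bijection from the even permutations $a_1\cdots a_n$ of $[n]$ to the words of
length $n-2$.
\end{lemma}

\begin{proof}
The two ways of restoring the missing symbols differ by a transposition, so
exactly one of them gives an even permutation.
\end{proof}

\section{Tours and Hamiltonian paths}

\begin{theorem}\label{thm:reduction}
If some tour of $D_n$ has exactly one odd vertex, then $P(n,n-2)$ has a
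directed Hamiltonian path.
\end{theorem}

\begin{proof}
Suppose that $\theta_w$ is the identity for some $w$. The three visits to $w$
cut the tour into consecutive closed trails $A,B,C$. Write $M(w)=\{x,y,z\}$ so
that $A,B,C$ begin with the arcs $wx,wy,wz$, respectively. As $\theta_w$ is the
identity, they end with $yw,zw,xw$, respectively. The tour $ACB$ has the steps
\[
 yw\to wz,\qquad xw\to wy,\qquad zw\to wx
\]
at $w$, and has the same steps as $ABC$ at all other vertices. So we can turn
$\theta_w$ into a $3$-cycle without changing any other local permutation.

Do this at every vertex where the local permutation is the identity. The
resulting tour has a transposition at its odd vertex and $3$-cycles everywhere
else. Hence exactly one of its steps is not an arc of $P(n,n-2)$. Cutting the
tour at that step leaves a Hamiltonian path.
\end{proof}

\section{Proof of the main theorem}

Let $n\geq4$ and write $\st$ for the symbol $n+1$. Given a tour of $D_n$, we
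build a tour of $D_{n+1}$, first covering the arcs that contain $\st$ and then
the remaining arcs.

\begin{lemma}\label{lem:lift}
For every tour of $D_n$ there is a closed trail $T$ in $D_{n+1}$ such that:
\begin{enumerate}
\item[\rm(i)] the arcs of $T$ are exactly the arcs containing $\st$;
\item[\rm(ii)] at each vertex $q$ not containing $\st$, the only step of $T$ is
$\st q\to q\st$;
\item[\rm(iii)] a vertex containing $\st$ is odd in $T$ if and only if it is
$\st w$ for an odd vertex $w$ of the given tour.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete each arc $p=a_1\cdots a_{n-2}$ of $D_n$ to an even permutation
$a_1\cdots a_n$, and put $p^+=a_{n-1}$. Let $R(p)$ be the walk in $D_{n+1}$
whose arcs are the successive windows of length $n-1$ in the string
\[
 \st\,a_2\cdots a_{n-1}\,\st\,a_1\cdots a_{n-3}.
\]
These arcs are
\[
 e_0(p)=\st\,a_2\cdots a_{n-1},\qquad
 e_i(p)=a_{i+1}\cdots a_{n-1}\,\st\,a_1\cdots a_{i-1}
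 \quad(1\leq i\leq n-2).
\]
Each of the $n-1$ positions is occupied by $\st$ in exactly one of them. The
word $e_i(p)$ displays all entries of $a_1\cdots a_n$ except $a_i$ and $a_n$
(except $a_1$ and $a_n$ if $i=0$). By Lemma~\ref{lem:completion}, each map
$e_i$ is therefore a bijection from the arcs of $D_n$ to the arcs of $D_{n+1}$
that have $\st$ in the corresponding position. So the walks $R(p)$ together use
each arc containing $\st$ exactly once.

If $p$ goes from $u$ to $v$, then $R(p)$ goes from $\st v$ to $\st u$. Thus, if
the given tour is $p_1,\ldots,p_N$, then
\[
 T=R(p_N)\,R(p_{N-1})\cdots R(p_1)
\]
is a closed trail satisfying (i). We examine its three kinds of steps.

The steps $e_0(p)\to e_1(p)$ are the steps at vertices not containing $\st$.
They have the form $\st q\to q\st$, and every word $\st q$ equals $e_0(p)$ for
one $p$. This gives (ii).

The steps $e_i(p)\to e_{i+1}(p)$ with $1\leq i\leq n-3$ are the steps at
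vertices that contain $\st$ but do not begin with it. Such a step drops
$a_{i+1}$ and appends $a_i\neq a_{i+1}$. The local permutations at these
vertices have no fixed points, so they are even.

The remaining steps lead from one walk $R(p)$ to the next. A step $xw\to wy$ of
the given tour, where $y=\theta_w(x)$, makes $R(xw)$ follow $R(wy)$ in $T$.
The resulting step at $\st w$ is
\[
 e_{n-2}(wy)=\mu(y)\,\st w\ \longrightarrow\ \st w\,\lambda(x)=e_0(xw),
 \qquad\text{where }\mu(y)=(wy)^+,\quad\lambda(x)=(xw)^+.
\]
The maps $\mu,\lambda\colon M(w)\to M(w)$ are injective because $e_{n-2}$ and
$e_0$ are. They have no fixed points because $p^+$ does not occur in $p$. Both
are therefore even, and the local permutation $\lambda\theta_w^{-1}\mu^{-1}$ at
$\st w$ has the same sign as $\theta_w$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:extend}
The trail $T$ extends to a tour of $D_{n+1}$ that has the same steps at all
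vertices containing $\st$, and in which all other vertices are even.
\end{lemma}

\begin{proof}
The arcs not used by $T$ are the words of length $n-1$ over $[n]$. The
rotations of any such word form a closed trail, all of whose steps have the
form $xq\to qx$. We call this trail a \emph{necklace} and view it as a cyclic
arrangement of all symbols of $[n]$ but one. The necklaces partition the unused
arcs.

We pair the necklaces as follows. If a necklace omits $z$, obtain its partner
by writing $z$ in place of one of its symbols:
\begin{itemize}
\item if $z\in\{1,2\}$, replace the other element of $\{1,2\}$;
\item if $z\notin\{1,2\}$, read the necklace starting from $1$ and replace the
first symbol outside $\{1,2\}$, which exists because $n-1\geq3$.
\end{itemize}
The partner omits a different symbol and falls under the same case, and the
rule applied to it undoes the replacement. So this is a pairing.

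Two partners differ in one place. They are therefore the necklaces of $qx$ and
$qy$ for a vertex $q$ with $M(q)=\{x,y,\st\}$. Select this vertex $q$. It
determines the pair, so different pairs select different vertices. At each
selected $q$, replace the step $\st q\to q\st$ of $T$ by the detour
\[
 \st q\to
 \underbrace{qx\to\cdots\to xq}_{\text{first necklace}}\to
 \underbrace{qy\to\cdots\to yq}_{\text{second necklace}}
 \to q\st.
\]
Every necklace is inserted once, so the result is a tour. At a selected vertex
the local permutation is the $3$-cycle $(\st\ x\ y)$. At every other vertex not
containing $\st$ it is the identity. The steps at vertices containing $\st$ are
unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cyclic sequence
\begin{equation}\label{eq:base}
 21,\ 13,\ 32,\ 24,\ 43,\ 31,\ 14,\ 42,\ 23,\ 34,\ 41,\ 12
\end{equation}
is a tour of $D_4$. Its only step of the form $xw\to wx$ is $12\to21$, so $2$
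is its only odd vertex. Lemmas~\ref{lem:lift} and~\ref{lem:extend} turn a tour
of $D_n$ into a tour of $D_{n+1}$ with the same number of odd vertices. By
induction, $D_n$ has a tour with exactly one odd vertex for every $n\geq4$.
Theorem~\ref{thm:reduction} completes the proof.
\end{proof}

The same tours also recover Isaak's theorem, by a sign comparison like the one
in \cite{Guo2026}.

\begin{corollary}
For $n\geq4$, a longest directed path of $P(n,n-2)$ contains every vertex, but
no directed cycle does.
\end{corollary}

\begin{proof}
Only the second assertion remains. The successor map of a tour is the
permutation $xw\mapsto\theta_w(x)\,w$ of the arcs, followed by the rotation
$xw\mapsto wx$. Its sign is thus $\prod_w\operatorname{sgn}\theta_w$ times a
constant independent of the tour. Every successor map is a single cycle of
length $n!/2$, so this product is the same for all tours. For the tour
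constructed above it is $-1$. A Hamiltonian cycle of $P(n,n-2)$ would be a tour
in which every $\theta_w$ is a $3$-cycle, giving the product $+1$.
\end{proof}

In terms of cyclic strings, the induction step is the following substitution.
Read the old tour backwards. For each arc, with even completion
$a_1\cdots a_n$, put $q=a_2\cdots a_{n-1}$. Write the block
$\st\,q\,x\,q\,y\,q$ if $q$ is selected, where $x,y$ are the symbols of $[n]$
missing from $q$, and write $\st\,q$ otherwise. For the tour \eqref{eq:base}
the selected vertices are $12$, $21$, $34$ and $43$, and we obtain
\[
\begin{gathered}
 523\ \ 513\ \ 541\ \ 531\ \ 521321421\ \ 542\\
 512312412\ \ 532\ \ 543143243\ \ 524\ \ 534134234\ \ 514.
\end{gathered}
\]
The $60$ windows of length three in this cyclic string form a tour of $D_5$
whose only odd vertex is $52$.

\end{document}
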